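# RECOLLAPSE AND MISNER'S LAW IN THE QUANTUM-DRIVEN-TIME (QDT) TAUB AND MIXMASTER COSMOLOGIES

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the global dynamics of the QDT Taub and Bianchi IX (Mixmaster) cosmologies, using the exact curvature potential and no adiabatic or semiclassical approximation. Every state in the domain of the Hamiltonian with finite spread recollapses and becomes singular in finite proper time. In the Mixmaster model every such state obeys Misner's law: $|\Omega p_\Omega|$ stays between two positive constants near the singularity, and the mean level number stays bounded. The expected particle horizon is finite, with no exceptional states.

# 1 The Global Problem in QDT Quantization

This paper describes the full history of the closed homogeneous universes in the QDT scheme of Kheyfets and Miller.[1] In that scheme the anisotropy obeys a Schrödinger equation, and the expectation value of the Hamiltonian constraint fixes a classical scale factor. Kheyfets and Miller integrated the resulting nonlinear system numerically for a Gaussian packet in the Taub model.[1, 2] With Vaulin they extended it to Bianchi IX, where they derived its classical limit and showed that the expansion always decelerates.[3] Similar couplings have been studied with quantized matter.[4] To our knowledge, global existence, recollapse and the behavior at the singularity have not been established for the QDT system.

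Several earlier results bear on these questions. Lin and Wald proved that classical diagonal Bianchi IX universes recollapse.[5] Brehm proved that almost every classical vacuum solution forms particle horizons.[6] Misner argued, with hard walls and an average over bounces, that $|\Omega p_\Omega|$ and the quantum number of the anisotropy are roughly constant near the singularity.[7] Bergeron et al. proved that the exact anisotropy Hamiltonian at fixed volume has discrete spectrum, and described its triangular limit.[8] The closing of the potential's three channels by fluctuations has also been seen in a quasiclassical approximation.[9]

We prove QDT counterparts of the first three of these statements. They hold for every regular state, and they include the back-reaction and all transitions between levels.

# 2 QDT Dynamics of the Taub and Mixmaster Cosmologies

## 2.1 The equations and the results

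The line element is

$$ds^2=-dt^2+a_o^2e^{2\Omega}\sum_i e^{2\beta_i}(\sigma^i)^2,\qquad \beta_{1,2}=\beta_+\pm\sqrt3\,\beta_-,\quad \beta_3=-2\beta_+ . \tag{1}$$

In the Mixmaster model $\beta=(\beta_+,\beta_-)\in\mathbb R^2$. In the Taub model $\beta_-=0$ and $\beta\in\mathbb R$. With $x_i=e^{2\beta_i}$, the 3-curvature is ${}^{(3)}R=-U/(2a_o^2e^{2\Omega})$, where

$$U=\sum_i x_i^2-2\sum_{i<j}x_ix_j\ \ge\ -3 . \tag{2}$$

Up to a time-dependent phase and complex conjugation, the QDT equations are

$$i\hbar\,\partial_t\psi=\Big(\frac{p_\beta^2}{2m}-\frac m{12}{}^{(3)}R\Big)\psi,\qquad \dot\Omega^2=\frac{\langle p_\beta^2\rangle}{m^2}-\frac16\langle{}^{(3)}R\rangle,\qquad m\propto e^{3\Omega}. \tag{3}$$

The second equation is the expectation value of the classical constraint, as in Eq. 47 of [3]. (Eq. 7 of [1] is printed with $\langle p_\beta\rangle^2$ and the opposite curvature sign. We do not use that form.)

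Set $d\tau=\hbar\,dt/m$ and let a prime denote $d/d\tau$. After a constant shift of $\Omega$ and a choice of the unit of time, $dt=e^{3\Omega}d\tau$ and

$$i\psi'=\tfrac12h\psi,\qquad \Omega'^2=\langle h\rangle,\qquad \Omega''=2\langle W\rangle, \tag{4}$$

with $p=-i\nabla$, $W=e^{4\Omega}U$ and $h=p^2+W$. The third equation follows from the first two wherever $\Omega'\ne0$. We impose it at turning points as well, as in the classical theory.

Let $r=|\beta|$ and $\mathcal D=\{\phi\in H^2:U\phi\in L^2\}$. We call initial data *regular* if they satisfy the constraint and $\psi$ is a unit vector in $\mathcal D$ with $r\psi\in L^2$. Gaussian packets meet these conditions on $\psi$. The *mean metric* is Eq. 1 with $\beta$ replaced by $\langle\beta\rangle$.

**Theorem 1.** *In either model, regular data determine a unique solution of Eq. 4 with $\Omega\in C^2(\mathbb R)$ and $\psi\in C(\mathbb R;\mathcal D)\cap C^1(\mathbb R;L^2)$. It has the following properties.*

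1. *$\Omega$ has exactly one critical point, and $\Omega\to-\infty$ as $\tau\to\pm\infty$.*
2. *The total proper time is finite.*
3. *The Ricci component $\bar R_{00}$ of the mean metric, taken along the normal geodesics, tends to $+\infty$ at both ends.*
4. *In the Taub model $|\Omega'|$ has a positive limit at both ends.*

The map $(\Omega,\psi)(\tau)\mapsto(\Omega,\bar\psi)(-\tau)$ preserves Eq. 4, so it suffices to describe the final singularity. There we write $L=-\Omega$ and $E=L'$, and $t_*$ is the proper time remaining. The notation $f\asymp g$ means that $f/g$ lies between two positive constants.

**Theorem 2.** *Every regular Mixmaster solution has the following properties as $\tau\to\infty$.*

1. *The dilation charge $J=\frac12\big(\Omega^2-\langle r^2\rangle\big)'$ satisfies $J=J_\infty+O(L^{-1}\ln L)$ for some constant $J_\infty$, and*
$$\frac{4\pi}{3}\le\liminf LE\le\limsup LE\le(16J_\infty)^3. \tag{5}$$
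2. *$L^2\asymp\tau$, $\;e^{3\Omega}\asymp t_*/\ln(1/t_*)$, and $\limsup\langle r^2\rangle/L^2<1$.*
3. *If $\phi_1,\phi_2,\dots$ are orthonormal eigenvectors of $h$ at time $\tau$, in order of increasing eigenvalue, then $\sum_n n\,|(\phi_n,\psi)|^2$ stays bounded.*
4. *The expected horizon radius satisfies*
$$\int_\tau^\infty\big\langle\max_i e^{-\Omega-\beta_i}\big\rangle\,\frac{dt}{d\tau}\,d\tau=O(L^{-1/2}).$$
*The same bound holds for the mean metric.*

Below, $c$ and $C$ are positive constants. They may depend on the solution but not on time.

## 2.2 The potential

Permutations of the $\beta_i$ are isometries of the $\beta$-plane that preserve $U$. We therefore label the axes at each point so that $\beta_1\ge\beta_2\ge\beta_3$. With $\delta=\beta_1-\beta_2$ we then have

$$|\beta_2|\le r\le\beta_1\le2r,\qquad 0\le\delta\le\tfrac32\beta_1,\qquad r^2=\beta_1^2-\beta_1\delta+\tfrac13\delta^2 .$$

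Put $D=\beta\cdot\nabla$, $\rho=(r^2+\frac14)^{1/2}$ and $T=(x_1-x_2)^2$.

**Lemma 1.** *The potential satisfies*

$$DU\ge4\rho\,(U+e^{-2r}), \tag{6}$$

$$T\le2U+C,\qquad |DU-4\beta_1U|\le C(U+4). \tag{7}$$

*Proof.* Write $U=T-Z$ with $Z=2x_1x_3+2x_2x_3-x_3^2$. Direct differentiation gives

$$DT=4T\Big(\beta_1+\frac{\delta}{e^{2\delta}-1}\Big),\qquad \tfrac12\max(1-\delta,0)\le\frac{\delta}{e^{2\delta}-1}\le\tfrac12 .$$

For $\delta\le1$, the bound $\beta_1\ge\frac23\delta$ gives

$$\Big(\beta_1+\frac{1-\delta}2\Big)^2-r^2=\beta_1+\frac{(1-\delta)^2}4-\frac{\delta^2}3\ \ge\ \frac14+\frac\delta6-\frac{\delta^2}{12}\ \ge\ \frac14 .$$

For $\delta\ge1$ it gives $\beta_1^2-r^2\ge\delta^2/3>\frac14$. Hence $DT\ge4\rho T$ everywhere. Next,

$$4\rho Z-DZ=(8\rho+4\beta_2)x_1x_3+(8\rho+4\beta_1)x_2x_3-(4\rho+4\beta_1+4\beta_2)x_3^2 .$$

The second term dominates the third. The first is at least $4\rho e^{-2r}$, because $x_1x_3=e^{-2\beta_2}$. This proves Eq. 6.

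For Eq. 7, note that $|DT-4\beta_1T|\le2T$ and that $(1+\beta_1)|Z|+|DZ|\le C(1+\beta_1)x_1x_3$. If $x_2\ge x_1/2$, then $x_1x_3\le2/x_1$ and the last expression is bounded. Otherwise $x_1x_3\le x_1^{1/2}$ and $T\ge x_1^2/4$. In both cases the expression is at most $\frac12T+C$, and Eq. 7 follows. ∎

Define $X_i=e^{2\Omega}x_i$, $S=X_1+X_2+X_3$ and $P=W+4e^{4\Omega}$. Then

$$S\ge e^{2(\Omega+r)},\qquad |W|\le3P\le CS^2,\qquad (X_1-X_2)^2\le CP .$$

The next lemma is a quantitative form of Simon's observation that transverse zero-point energy closes a narrowing channel.[10]

**Lemma 2.** *In the Mixmaster model, for $\phi\in C_c^\infty$,*

$$\int S|\phi|^2\le\|(X_1-X_2)\phi\|\,\|\nabla\phi\|,\qquad h\ge\tfrac12p^2+S-Ce^{4\Omega}. \tag{8}$$

*In both models $h$ is self-adjoint on $\mathcal D$, and uniformly for $\Omega$ bounded above,*

$$\|\phi\|_*:=\|\phi\|_{H^2}+\|W\phi\|\le C(\|h\phi\|+\|\phi\|). \tag{9}$$

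*In the Mixmaster model $\|S\phi\|$ obeys the same bound.*

*Proof.* The vector field $V=(X_1-X_2)\nabla\beta_1$ is locally Lipschitz, since it vanishes where $\nabla\beta_1$ jumps. We have $|\nabla\beta_i|^2=4$ and $\nabla\beta_1\cdot\nabla\beta_2=-2$. Thus $|V|=2(X_1-X_2)$ and $\operatorname{div}V=8X_1+4X_2\ge4S$. Integration by parts gives the first inequality in Eq. 8. The second follows from it and $T\le2U+C$.

Put $f=S^{1/2}$, so that $|\nabla f|\le2f$. Then

$$\operatorname{Re}(S\phi,h\phi)=(f\phi,hf\phi)-\|\,|\nabla f|\phi\|^2\ge\|S\phi\|^2-C\|S\phi\|\,\|\phi\| ,$$

which bounds $\|S\phi\|$. Now use the identity

$$\|h\phi\|^2=\|\Delta\phi\|^2+\|W\phi\|^2+2\int W|\nabla\phi|^2-\int(\Delta W)|\phi|^2 .$$

Here $W\ge-C$ and $\|\nabla\phi\|^2\le(\phi,h\phi)+C\|\phi\|^2$. Also $|\Delta W|\le CS^2$ in the Mixmaster model and $|\Delta W|\le C(|W|+1)$ in the Taub model. This gives Eq. 9. A Schrödinger operator with a smooth potential bounded below is essentially self-adjoint on $C_c^\infty$,[11] so Eq. 9 identifies the domain as $\mathcal D$. ∎

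These inequalities extend by density to the form domain and to $\mathcal D$, respectively. In the Mixmaster model, $r^2\phi$ and $r\nabla\phi$ belong to $L^2$ whenever $\phi\in\mathcal D$.

## 2.3 Local existence and the virial identity

We use Kato's theorem: a strongly $C^1$ family of self-adjoint operators with a common domain $\mathcal D$ generates a unitary propagator, and data in $\mathcal D$ give solutions in $C(\mathcal D)\cap C^1(L^2)$.[12] It applies to $h$ for any prescribed $C^1$ function $\Omega$.

Let $k(\tau):\mathcal D\to L^2$ be symmetric and $C^1$ in $\tau$. Suppose that $k^\circ=\partial_\tau k+\frac i2[h,k]$, computed on $C_c^\infty$, extends to a continuous family of bounded maps $\mathcal D\to L^2$. For two solutions of the linear equation, density gives $(\phi,k\psi)'=(\phi,k^\circ\psi)$. Choosing the final value of $\phi$ freely, we obtain

$$\|k\psi(\tau)\|\le\|k\psi(\tau_1)\|+\int_{\tau_1}^\tau\|k^\circ\psi\|\,d\tau . \tag{10}$$

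Take $k=h$, so that $k^\circ=4\Omega'W$. By Eq. 9 and Gronwall's inequality, $\|\psi\|_*$ stays bounded on any finite interval on which $\Omega$ and $\Omega'$ are bounded.

Consider two functions $\Omega_a,\Omega_b$ in a bounded subset of $C^1[0,\epsilon]$, with the same initial state. Duhamel's formula gives $\|\psi_a-\psi_b\|\le C\epsilon\sup|\Omega_a-\Omega_b|$. Moreover,

$$|\langle U\rangle_a-\langle U\rangle_b|\le(\|U\psi_a\|+\|U\psi_b\|)\,\|\psi_a-\psi_b\| .$$

Integrating $2e^{4\Omega}\langle U\rangle$ twice therefore defines a contraction for small $\epsilon$. This yields a unique local solution, which continues as long as $\Omega$ and $\Omega'$ remain bounded. The constraint is preserved because $\langle h\rangle'=4\Omega'\langle W\rangle=(\Omega'^2)'$.

For a vector field $v$, put $A_v=\frac12(v\cdot p+p\cdot v)$. The virial identity is

$$\langle A_v\rangle'=\big\langle\tfrac i2[h,A_v]\big\rangle,\qquad \tfrac i2[h,A_v]=\tfrac12p_j(\partial_jv_k+\partial_kv_j)p_k-\tfrac14\Delta\operatorname{div}v-\tfrac12v\cdot\nabla W. \tag{11}$$

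We use it for fields that are bounded together with their derivatives, and for $v=\beta$ in the Mixmaster model. In these cases Lemmas 1 and 2 show that all the forms involved are continuous on $\mathcal D$, so the identity extends from $C_c^\infty$.

The continuity equation, with the usual cutoff, gives

$$\big|\,\|r\psi\|'\big|\le\|p\psi\|,\qquad \langle\beta\rangle'=\langle p\rangle,\qquad M'=\langle A_{\nabla\rho}\rangle,\quad\text{where } M=\langle\rho\rangle .$$

In the Mixmaster model it also gives $\langle r^2\rangle'=2\langle A_\beta\rangle$.

At least half of the probability lies in $|\beta_+|\le2M$, and the marginal density of $\beta_+$ is at most $\|p\psi\|$. Hence

$$8M\|p\psi\|\ge1 . \tag{12}$$

## 2.4 Recollapse: proof of Theorem 1

Introduce the conformal time $d\eta=e^{2\Omega}d\tau$ and the rate $\mathcal H=d\Omega/d\eta=e^{-2\Omega}\Omega'$. Eq. 4 gives

$$\frac{d\mathcal H}{d\eta}=-2e^{-4\Omega}\langle p^2\rangle<0 . \tag{13}$$

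So $\Omega$ has at most one critical point.

Suppose that $\mathcal H>0$ on the entire future interval of existence, and start $\eta$ at $1$. Then $\eta\to\infty$. Otherwise $\Omega$, $\Omega'$ and $\tau$ would be bounded, and the solution could be continued. Put

$$s=\ln\eta,\qquad \omega=\Omega-\Omega|_{s=0}\ge0,\qquad y=\omega_s=\eta\mathcal H>0,\qquad z=\eta e^{-2\Omega}\|p\psi\| .$$

Eq. 13 becomes $y_s=y-2z^2$, and $|M_s|\le z$. Therefore

$$\int_0^sz^2\,ds\le\tfrac12\omega+C,\qquad M(s)\le C+\sqrt{s\,(\tfrac12\omega+C)} . \tag{14}$$

Apply Eq. 11 to $v=\nabla\rho=\beta/\rho$. The Hessian of $\rho$ is at most $2$. Using Eq. 6, Jensen's inequality $\langle e^{-2r}\rangle\ge e^{-2M}$ and the constraint, we find

$$M''\le4\langle p^2\rangle-2\Omega'^2+C-2e^{4\Omega-2M}.$$

In terms of $s$ this reads

$$M_{ss}\le(1-2y)M_s+4z^2-2y^2+Ce^{2s-4\Omega}-2e^{2s-2M}.$$

Now insert $|1-2y|\,z\le\frac16(1-2y)^2+\frac32z^2$ and $z^2=\frac12(y-y_s)$. The nonnegative function $\Phi=M+\frac{11}4\omega$ then satisfies

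$$\Phi_{ss}\le\tfrac{11}2-\tfrac{13}4y-\tfrac43(y-2)^2+Ce^{2s-4\Omega}-2e^{2s-2M}. \tag{15}$$

There are two cases.

*Fast expansion: $\omega\ge\frac74s$ for all large $s$.* Then $e^{2s-4\Omega}$ is integrable. One integration of Eq. 15 gives, for large $s$,

$$\Phi_s\le C+\tfrac{11}2s-\tfrac{13}4\omega\le C-\tfrac3{16}s .$$

This contradicts $\Phi\ge0$.

*Slow expansion: $\omega(s_n)\le\frac74s_n$ along a sequence $s_n\to\infty$.* By Eq. 14, $M\le\kappa s_n+C$ on $[0,s_n]$, where $\kappa=\sqrt{7/8}<1$. By Eq. 12, $e^{2s-4\Omega}\le64M^2z^2$, and the integral of this over $[0,s_n]$ is $O(s_n^3)$. Integrate Eq. 15 twice, keeping its last term only on $[s_n-2,s_n-1]$. The result is

$$0\le\Phi(s_n)\le Cs_n^4-c\,e^{2(1-\kappa)s_n},$$

which is false for large $n$.

An expanding solution therefore reaches $\mathcal H=0$. By time reversal, a contracting solution had $\mathcal H=0$ in its past.

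After the turning point $E'=-2\langle W\rangle\le6e^{-4L}$, so $E^2+3e^{-4L}$ is nonincreasing. Thus $E$ and $\langle p^2\rangle$ are bounded, and the solution is global. By Eq. 13, $e^{2L}E$ is increasing. For large $\tau$ this gives

$$E\ge ce^{-2L},\qquad e^{2L}\ge c\tau . \tag{16}$$

Hence $L\to\infty$ and $\int^\infty e^{-3L}d\tau<\infty$. This proves parts 1 and 2.

The mean metric is $C^2$ by Eq. 11 with constant $v$. Its Ricci component is

$$\bar R_{00}=-3(\ddot\Omega+\dot\Omega^2)-6\Big|\frac{d\langle\beta\rangle}{dt}\Big|^2=6e^{6L}\big(\langle p^2\rangle-|\langle p\rangle|^2\big).$$

Since $\|r\psi\|\le C\tau$, Heisenberg's inequality bounds the momentum variance below by $c\tau^{-2}$. Eq. 16 then gives $\bar R_{00}\ge c\tau$, which proves part 3.

In the Taub model $U=e^{-8\beta}-4e^{-2\beta}$. The quantity $w=4\Omega-8\langle\beta\rangle$ satisfies

$$w''=-24\langle e^{4\Omega-8\beta}\rangle\le-24e^w ,$$

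so $w'\le-c$ eventually. The limit of $E$ exists by the monotonicity above. If it were zero, the constraint would give $\langle p^2\rangle\to0$ and hence $w'\to0$. This proves part 4. ∎

## 2.5 The approach to the singularity: proof of Theorem 2

We take $L$ large throughout.

**Step 1. Preliminary bounds.** We have $2\langle P\rangle=-E'+8e^{-4L}$ and $d\tau=dL/E$. Together with Eq. 16 these give

$$\int_\tau^\infty\langle P\rangle\,d\tau\le CE(\tau),\qquad \int^\infty|E'|\,d\tau<\infty . \tag{17}$$

By Eq. 8, $\langle e^{2(r-L)}\rangle\le\langle S\rangle\le C$, so Jensen's inequality gives $M\le L+C$. Eq. 12 and the bound $E^2\ge\langle p^2\rangle-3e^{-4L}$ then yield

$$E\ge c/L . \tag{18}$$

**Step 2. Control of the high-energy tail.** We claim that for some $\nu\ge0$,

$$\|h\psi\|+\|P\psi\|+\|S\psi\|\le CL^\nu . \tag{19}$$

Eq. 10 with $k=h$ gives only a bound exponential in $L$. To improve it we pass to a frame that moves with the walls. For hard walls this is done by a dilation.[13] Here we use the bounded field

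$$v=\beta/g,\qquad g=\tfrac12\ln\big(e^{2L}+x_1+x_2+x_3\big)=L+\tfrac12\ln(1+S).$$

We have $g\ge\max(L,r)$, and every derivative of $g$ of positive order in $(L,\beta)$ is bounded. Hence $|v|\le1$, and every derivative of $v$ of positive order is $O(1/L)$. Furthermore,

$$v\cdot\nabla W-4W=\frac1g\Big[DW-4\beta_1W+2W\ln\frac{X_1}{1+S}\Big].$$

The logarithm is bounded for $S\ge1$. For $S\le1$ its product with $W$ is bounded, since $|W|\le CS^2$ and $X_1\ge S/3$. By Eq. 7, therefore, $|v\cdot\nabla W-4W|\le C(P+1)/L$. Eq. 11 now gives

$$\tfrac i2[h,A_v]=-2W+B,\qquad \|B\phi\|\le CL^{-1}\|\phi\|_* .$$

Take $k=h-2EA_v$. The term $\partial_\tau h=-4EW$ cancels, leaving

$$k^\circ=-2E'A_v-2E^2A_{\partial_Lv}-2EB .$$

The operator $EA_v$ is of first order with uniformly bounded coefficients. So Eq. 9 and interpolation give $\|\phi\|_*\le C(\|k\phi\|+\|\phi\|)$. Consequently

$$\|k^\circ\psi\|\le C\big(|E'|+L'/L\big)\big(\|k\psi\|+1\big).$$

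Eqs. 10 and 17 and Gronwall's inequality give $\|k\psi\|\le CL^\nu$. Lemma 2 then gives Eq. 19.

**Step 3. The dilation charge is almost conserved.** We have $J=LE-\langle A_\beta\rangle$. Eqs. 4 and 11 give

$$J'=\big\langle W-2LW+\tfrac12DW\big\rangle=\big\langle(1+\ln X_1)W+\tfrac12(DW-4\beta_1W)\big\rangle .$$

By Eq. 7, $|J'|\le C\langle(1+|\ln S|)P\rangle$. Put $N=4\nu+6$ and split the $\beta$-plane into three regions.

- Where $S\le L^{-2}$, the integrand is at most $CS^{3/2}\le CL^{-3}$.
- Where $L^{-2}\le S\le L^N$, it is at most $CP\ln L$.
- Where $S\ge L^N$, it is at most $CL^{-N/2}SP$. By Eq. 19 this contributes $O(L^{-3})$.

Thus

$$|J'|\le C\langle P\rangle\ln L+CL^{-3}. \tag{20}$$

By Eq. 18, the integral of $L^{-3}$ from $\tau$ to infinity is $O(1/L)$.

**Step 4. An uncertainty inequality.** We claim that

$$LE\le(16J)^3 . \tag{21}$$

Put $\phi=e^{-iEr^2/2L}\psi$. Expanding $\|p\phi\|^2=\|(p-E\beta/L)\psi\|^2$ and using the constraint gives the exact identity

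$$\|p\phi\|^2+\big\langle W+E^2(1-r^2/L^2)\big\rangle=2EJ/L .$$

Let $F=S+E^2(1-r^2/L^2)$. Eq. 8, applied to $\phi$, gives

$$\tfrac12\|p\phi\|^2+\int F|\phi|^2\le2EJ/L+Ce^{-4L}. \tag{22}$$

Set $\ell=(L/E^2)^{1/3}$. Since $c/L\le E\le C$, we have $cL^{1/3}\le\ell\le CL$. For $r\le L$ we have $F\ge E^2(L-r)/L$. For $r=L+u$ with $u\ge0$ we have

$$F\ge e^{2u}-E^2\big(2u/L+u^2/L^2\big)\ge\tfrac12 .$$

So $F\ge0$ everywhere, and $F\ge\ell^{-2}$ outside the set $\mathcal A=\{L-\ell<r<L\}$.

In polar coordinates,

$$|\phi(r,\theta)|^2\le2|\phi(r+\ell,\theta)|^2+2\ell\int_r^{r+\ell}|\partial_r\phi|^2 .$$

Integrate this over $\mathcal A$. The radial weight only increases under the outward shift, so

$$\int_{\mathcal A}|\phi|^2\le2\int_{r>L}|\phi|^2+2\ell^2\|p\phi\|^2 .$$

Combining this with Eq. 22,

$$1\le3\int_{\mathcal A^c}|\phi|^2+2\ell^2\|p\phi\|^2\le4\ell^2\big(2EJ/L+Ce^{-4L}\big)=8J(LE)^{-1/3}+o(1).$$

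This proves Eq. 21.

**Step 5. Misner's law.** Eqs. 17 and 20 give $|J|\le C\ln L$. Eq. 21 then gives $E\le CL^{-1}\ln^3L$. While $L$ runs from $\Lambda$ to $2\Lambda$, the variation of $J$ is at most

$$C\ln\Lambda\;E\big|_{L=\Lambda}+C/\Lambda .$$

These variations are summable over dyadic $\Lambda$, so $J$ has a finite limit $J_\infty$. Eq. 21 now gives the upper bound in Eq. 5. Inserting $E\le C/L$ in the dyadic sum gives $J-J_\infty=O(L^{-1}\ln L)$.

For the lower bound, take a sequence of times along which $LE\to b$, and put $\chi(\xi)=L\psi(L\xi)$. By Eq. 8, $\chi$ is bounded in $H^1$ and $\langle S\rangle\le CL^{-2}$. Outside the triangle $\mathcal T=\{\max_i\xi_i\le1\}$ we have $S\ge1$, so the probability there tends to zero. By Rellich's theorem a subsequence converges in $L^2$ to a unit vector in $H_0^1(\mathcal T)$.

The constraint gives $\|\nabla\chi\|^2\le L^2E^2+3L^2e^{-4L}$. Hence $b^2$ is at least the lowest Dirichlet eigenvalue of $\mathcal T$. This triangle is equilateral with side $\sqrt3$, so that eigenvalue is $16\pi^2/9$. Part 1 is proved, and in particular $J_\infty>0$.

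Now $(L^2)'=2LE\asymp1$, so $L^2\asymp\tau$. Also $t_*=\int_L^\infty e^{-3L}dL/E\asymp Le^{-3L}$, and $L^2-\langle r^2\rangle\sim2J_\infty\tau$. These three facts give part 2.

**Step 6. The level number.** Let $\lambda_n$ be the eigenvalues of

$$\tilde h=h+Ce^{-4L}\ge\tfrac12p^2+e^{2(r-L)} .$$

In two dimensions the Golden–Thompson–Symanzik inequality states that $\operatorname{Tr}e^{-\theta(p^2/2+V)}\le(2\pi\theta)^{-1}\int e^{-\theta V}$.[14] We combine it with the min–max principle and take $\theta=1/\lambda_n$. This gives

$$n\le C\lambda_n\big(L+\max(\ln\lambda_n,0)\big)^2\le C\big(L^2\lambda_n+e^{-L/2}\lambda_n^2\big),$$

where the last step treats $\lambda_n\le e^L$ and $\lambda_n>e^L$ separately. Therefore

$$\sum_nn\,|(\phi_n,\psi)|^2\le CL^2\langle\tilde h\rangle+Ce^{-L/2}\|\tilde h\psi\|^2 .$$

The right side is bounded by Eqs. 5 and 19. This proves part 3.

**Step 7. The horizon.** For distinct $i,j,k$,

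$$e^{-\Omega-\beta_i}dt=(X_jX_k)^{1/2}d\tau\le\tfrac12S\,d\tau .$$

By Eq. 8, $\langle S\rangle\le C\langle P\rangle^{1/2}\langle p^2\rangle^{1/2}$. The interval $\Lambda\le L\le2\Lambda$ lasts a time $O(\Lambda^2)$ in $\tau$. On it $\langle p^2\rangle\le C\Lambda^{-2}$, and $\int\langle P\rangle d\tau\le C/\Lambda$ by Eq. 17.

The Cauchy–Schwarz inequality gives $\int\langle S\rangle d\tau\le C\Lambda^{-1/2}$ on this interval. A dyadic sum gives the first claim of part 4. Jensen's inequality gives the claim for the mean metric. ∎

# 3 Time and the Singularity

In the QDT scheme the quantum state sets the rate of the cosmic clock. We have shown that, whatever regular state is chosen, this clock runs for a finite proper time and passes through a single maximum of the volume. The quantization does not remove the singularity. In the Taub model it creates one: the classical solutions end at regular Cauchy horizons, whereas the momentum variance makes the curvature of the mean metric diverge.

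With both anisotropies quantized, the final stage is qualitatively different from the Taub case. Since $|p_\Omega|=\hbar E$, Eq. 5 says that $|\Omega p_\Omega|$ is bounded and is asymptotically at least $4\pi\hbar/3$. The mechanism is Eq. 21. The charge $J$ is the analogue of the conserved energy of the Misner–Chitré billiard.[15] At fixed $J$, a large value of $LE$ would force the state to concentrate in the corners of the triangle, and the uncertainty principle forbids this. The same bound produces horizons for every regular state, including packets initially concentrated around the classical Taub solutions, which have no horizon along their axis.

These theorems concern the QDT equations and make no claim about the Dirac or ADM quantizations. We have bounded Misner's invariant above and below, but we have not shown that it converges or that it has a time average.
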